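# A parity proof of Zarhin's theorem on Prym varieties of trigonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarhin showed that certain Prym varieties of curves $y^3=f(x)$ have endomorphism ring $\mathbb Z[\zeta_3]$ and are not Jacobians, even without their polarizations. We give a short proof of his full theorem. The main point is that an odd-dimensional division algebra over a field of characteristic zero has no automorphism of order two over that field. This replaces the structure theory of semisimple algebras and the group theory used in earlier proofs. Apart from basic facts on curves and abelian varieties, we use only Torelli's theorem.

## 1. Introduction

Put $\zeta=(-1+\sqrt{-3})/2$. Let $k\ge0$, $m=6k+5$ and $n=2m+1$. Let $f\in\mathbb C[x]$ be an odd polynomial of degree $n$ without multiple roots, and write its set of roots as
$$\mathfrak R=\{0,\pm\beta_1,\dots,\pm\beta_m\}.$$
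Let $W(D_m)$ be the group of signed permutations of the $\beta_i$ with an even number of minus signs. Let $V_f^-$ be the $m$-dimensional space of odd functions $\mathfrak R\to\mathbb F_3$.

All curves below are smooth, projective and connected. The curve $C$ with affine equation $y^3=f(x)$ has the commuting automorphisms
$$\delta(x,y)=(x,\zeta y),\qquad \iota(x,y)=(-x,-y).$$
They act on the Jacobian $J$ of $C$ by pushing forward divisors. The Prym variety is $P=(1-\iota)J$. We write $\operatorname{End}$ for endomorphisms over $\mathbb C$, and $P^\delta$ for the group of points of $P$ fixed by $\delta$.

**Theorem** (Zarhin [Z1, Theorem 1.1]).

1. *$P$ is a $\delta$-stable abelian subvariety of dimension $m$, and $\zeta\mapsto\delta$ embeds $\mathbb Z[\zeta]$ in $\operatorname{End}(P)$.*
2. *The eigenvalues of $\delta^*$ on the space $\Omega^1(P)$ of holomorphic differentials are $\zeta^{-1}$, with multiplicity $2k+1$, and $\zeta$, with multiplicity $4k+4$.*
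3. *The canonical polarization of $J$ restricts to twice a $\delta$-invariant principal polarization $\Xi$ of $P$.*
4. *$(P,\Xi)$ is not isomorphic to the canonically polarized Jacobian of a curve.*

*Let $K\subset\mathbb C$ be a field containing $\zeta$ and the coefficients of $f$.*

5. *$P$ and $\delta$ are defined over $K$, and the Galois modules $P^\delta$ and $V_f^-$ are canonically isomorphic.*

*Assume in addition that $\operatorname{Gal}(f/K)=W(D_m)$.*

6. *$\operatorname{End}(P)=\mathbb Z[\delta]\cong\mathbb Z[\zeta]$. In particular, $P$ is absolutely simple.*
7. *$P$ is isomorphic neither to a Jacobian nor to a product of Jacobians, even if polarizations are ignored.*

### Earlier proofs

The main difficulty is (6). In [Z1] it is deduced from a general criterion, [Z2, Theorem 3.12(ii)]. The proof of that criterion analyses the centralizer of $\delta$ as a semisimple algebra. It uses the centralizer theorem for simple algebras, the splitting of central simple algebras, Silverberg's theorem on fields of definition of endomorphisms, and minimal covers of finite groups in the sense of Feit and Tits. A gap in its published proof, found by J. Xue, is repaired in the arXiv version of [Z2] and in [Z3].

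The most recent treatment I know is [Z6], from 2026, which extends the theorem to curves $y^p=f(x)$. It again determines the centralizer of $\delta$ by the general theory, and then uses the Hodge group to obtain the whole endomorphism ring.

For (4), both papers use a numerical obstruction proved in [Z4, Z5] with Torelli's theorem and the holomorphic Lefschetz formula. For (3) they cite Mumford [Mu]. For (5) they cite Schaefer's description of $J^\delta$ [Sc].

### What is new

The new ingredient is the parity criterion of §2 and its elementary proof. We show first that $\operatorname{End}(P)\otimes\mathbb Q$ is a division algebra of odd dimension over $\mathbb Q(\zeta)$. The Galois group therefore acts on it through a group of odd order. It follows that every endomorphism commutes on $P^\delta$ with the involutions of $W(D_m)$, and so acts there as a scalar. This gives (6) without any of the tools listed above.

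The other parts are also proved directly, and the proof of the Theorem uses no result of [Z1]–[Z6]. For (4), a comparison of the degrees of two line bundles on $\mathbb P^1$ replaces the Lefschetz formula.

Several ideas are borrowed. Step 1 below adapts the divisibility argument of [Z2, Theorem 3.5], using a minimal $\delta$-stable subvariety in place of the isotypic components. Bounding endomorphisms by their action on torsion points, as in Step 4, goes back to Mori and Ribet (see [Z3, §2]). The map in (5) is Schaefer's. The obstruction in (4) is Zarhin's, and we derive it from the standard description of cyclic triple covers (see [Mir]). The proof of (3) uses the classical topological picture of a double cover.

### Background

We use the following textbook facts about an abelian variety $X$ over a field $K\subset\mathbb C$ (see [Mi1]).

- $\operatorname{End}(X)$ is a free $\mathbb Z$-module of finite rank, and its elements are defined over $\bar K$. Hence $\operatorname{Gal}(\bar K/K)$ acts on it, by $u\mapsto\sigma u\sigma^{-1}$, through a finite group.
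- A homomorphism that kills the kernel of an isogeny factors through that isogeny.
- If $\operatorname{End}(X)$ is a domain, then $X$ is absolutely simple (Poincaré reducibility).

We use Torelli's theorem in its usual precise form [Mi2, §12], [Se].

**Torelli's theorem.** *Let $Y$ be a complex curve of genus at least $2$. The map $\tau\mapsto\tau_*$ from $\operatorname{Aut}(Y)$ to $\operatorname{Aut}(J(Y))$ is injective. Every automorphism of $J(Y)$ preserving the canonical polarization has the form $\pm\tau_*$.*

## 2. The parity criterion

Let $A$ be an abelian variety over a subfield of $\mathbb C$, with an endomorphism $\delta$ satisfying $\delta^2+\delta+1=0$. The *type* of $A$ is the pair of multiplicities of $\zeta^{-1}$ and $\zeta$ as eigenvalues of $\delta$ on $\operatorname{Lie}A$, or equivalently on its dual $\Omega^1(A)$.

Since $3=(1-\delta)(1-\delta^2)$, the map $1-\delta$ is an isogeny and its kernel $A^\delta$ is an $\mathbb F_3$-vector space. Its order is
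$$|A^\delta|=\det\bigl(1-\delta\mid H_1(A,\mathbb Z)\bigr)=\bigl((1-\zeta)(1-\zeta^{-1})\bigr)^{\dim A}=3^{\dim A}.\tag{$*$}$$

**Proposition.** *Let $K\subset\mathbb C$ contain $\zeta$. Let $X$ be an abelian variety over $K$ with a $K$-endomorphism $\delta$ satisfying $\delta^2+\delta+1=0$. Put $V=X^\delta$, and let $G$ be the image of $\operatorname{Gal}(\bar K/K)$ in $\operatorname{GL}(V)$. Assume that*

*(a) the type $(a,b)$ of $X$ has $\gcd(a,b)=1$ and $a+b$ odd;*

*(b) the elements of $2$-power order in $G$ generate the algebra $\operatorname{End}_{\mathbb F_3}(V)$.*

*Then $\operatorname{End}(X)=\mathbb Z[\delta]$.*

*Proof.* Put $D=\operatorname{End}(X)\otimes\mathbb Q$ and $E=\mathbb Q[\delta]\cong\mathbb Q(\zeta)$.

**Step 1. The only $\delta$-stable abelian subvarieties of $X_{\bar K}$ are $0$ and $X$.**

Let $Y$ be a nonzero one of least dimension. Its finitely many Galois conjugates are $\delta$-stable and have the same type as $Y$, because $\delta$ and $\zeta$ are defined over $K$.

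Form the sum $S$ of these conjugates by adding them one at a time. The identity component of the intersection of a new conjugate with the previous sum is $\delta$-stable. By minimality, it is the whole conjugate or $0$. In the first case the sum does not change. In the second case its type increases by the type of $Y$. Hence
$$\operatorname{type}(S)=r\cdot\operatorname{type}(Y)$$
for some integer $r\ge1$.

By $(*)$, the Galois submodule $S^\delta$ of $V$ is nonzero. By (b), $V$ is irreducible. So $S^\delta=V$, and $(*)$ gives $S=X$. Thus $r$ divides both $a$ and $b$. Therefore $r=1$ and $Y=X$.

**Step 2. $D$ is a division algebra, $E$ lies in its centre, and $d=\dim_E D$ is odd.**

Suppose that a nonzero endomorphism $v$ satisfies $v\delta=\delta^{\pm1}v$. Its image is $\delta$-stable, so $v$ is an isogeny by Step 1. The exponent cannot be $-1$: otherwise $v$ would exchange the two eigenspaces of $\delta$ on $\operatorname{Lie}X$, whereas $a\ne b$.

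For any $u\in\operatorname{End}(X)$, the commutator $v=u\delta-\delta u$ satisfies
$$v\delta-\delta^{-1}v=u(\delta^2+1)-(\delta+\delta^2)u\delta=0.$$
Hence $v=0$. So $\delta$ is central, and by the previous paragraph every nonzero endomorphism is an isogeny. Thus $D$ is a division algebra.

Now $H_1(X,\mathbb Q)$ is a vector space over $D$, and its dimension over $E$ is $a+b$. So $d$ divides $a+b$ and is odd.

**Step 3. The image $\Gamma$ of $\operatorname{Gal}(\bar K/K)$ in $\operatorname{Aut}(D)$ has odd order.**

The group $\Gamma$ is finite and fixes $E$. If its order is even, it contains an element of order two. The $(\pm1)$-eigenspaces of this element give a decomposition of $E$-vector spaces
$$D=D_+\oplus D_-,\qquad D_-\ne0.$$
Multiplication by a nonzero element of $D_-$ is an $E$-linear bijection of $D$ that exchanges $D_+$ and $D_-$. So $d$ is even, contrary to Step 2.

**Step 4. Conclusion.**

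Let $N=|\Gamma|$ and $u\in\operatorname{End}(X)$. Then $u$ preserves $V$, and it commutes with $\sigma^N$ for every $\sigma\in\operatorname{Gal}(\bar K/K)$. Since $N$ is odd, every element of $2$-power order in $G$ is an $N$-th power in $G$. By (b), $u|_V$ commutes with all of $\operatorname{End}_{\mathbb F_3}(V)$, so it is multiplication by an integer $c$.

Thus $u-c$ kills $V=\ker(1-\delta)$ and is divisible by $1-\delta$. This shows that the $\mathbb F_3$-vector space
$$\operatorname{End}(X)/(1-\delta)\operatorname{End}(X)$$
is spanned by $1$. Its dimension is $d$, because $\operatorname{End}(X)$ is free of rank $d$ over the principal ideal domain $\mathbb Z[\delta]$. Hence $d=1$. So $\operatorname{End}(X)$ is an order in $E$ containing the maximal order $\mathbb Z[\delta]$, and the two are equal. ∎

## 3. Proof of the Theorem

Since $3\nmid n$, the triple cover $x:C\to\mathbb P^1$ is totally ramified at the points $Q_\alpha=(\alpha,0)$, for $\alpha\in\mathfrak R$, and at a single point $\infty$. It is unramified elsewhere. The involution $\iota$ fixes exactly $Q_0$ and $\infty$. By Riemann–Hurwitz, $C$ has genus $2m$ and $C/\iota$ has genus $m$.

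### Parts (1) and (2)

For $i\ge0$ and $j\in\{1,2\}$, the form $x^i\,dx/y^j$ is regular away from $\infty$ and has order $nj-3i-4$ at $\infty$. So the $2m$ linearly independent forms
$$x^i\frac{dx}{y}\quad(0\le i\le4k+2),\qquad x^i\frac{dx}{y^2}\quad(0\le i\le8k+6)$$
are a basis of $\Omega^1(C)=\Omega^1(J)$. The form $x^i\,dx/y^j$ is multiplied by $\zeta^{-j}$ under $\delta^*$, and by $(-1)^{i+j+1}$ under $\iota^*$.

The space $\operatorname{Lie}P$ is the $(-1)$-eigenspace of $\iota$ on $\operatorname{Lie}J$. Hence the forms with $i\equiv j\pmod2$ restrict to a basis of $\Omega^1(P)$. There are $2k+1$ of them with $j=1$ and $4k+4$ with $j=2$. So $\dim P=m$. Since $\delta$ commutes with $\iota$, it preserves $P$, and (2) follows.

For every $Q\in C$, the divisor $Q+\delta Q+\delta^2Q$ is a fibre of $x$. All such fibres are linearly equivalent, so $1+\delta+\delta^2=0$ on $J$. The resulting map $\mathbb Z[\zeta]\to\operatorname{End}(P)$ is injective, since every nonzero ideal of $\mathbb Z[\zeta]$ contains a positive integer. This proves (1).

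### Part (3)

Give $C/\iota$ its standard cell structure with one vertex, $2m$ edges and one face. Place the vertex at one branch point, with the other branch point inside the face. The preimage is a cell structure on $C$ with one vertex, one face, and $4m$ loops exchanged in pairs by $\iota$. These loops form a basis of $\Lambda=H_1(C,\mathbb Z)$. Therefore
$$\Lambda^-:=H_1(P,\mathbb Z)=\ker(1+\iota\mid\Lambda)=(1-\iota)\Lambda.$$

The canonical polarization of $J$ is given by the unimodular intersection form on $\Lambda$, which is invariant under $\iota$ and $\delta$. For $v\in\Lambda^-$ and $w\in\Lambda$ we have
$$\tfrac12\langle v,(1-\iota)w\rangle=\langle v,w\rangle.$$
So $\frac12\langle\ ,\ \rangle$ is integral on $\Lambda^-$. Since $\Lambda^-$ is a direct summand of $\Lambda$, every integral linear form on $\Lambda^-$ is $\langle\,\cdot\,,w\rangle$ for some $w\in\Lambda$. The same identity then shows that $\frac12\langle\ ,\ \rangle$ is unimodular on $\Lambda^-$. It defines the required polarization $\Xi$.

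### Part (4)

Suppose that $(P,\Xi)$ is the polarized Jacobian of a curve $Y$. By Torelli's theorem, $\delta=\pm\rho_*$ for some $\rho\in\operatorname{Aut}(Y)$. Then $\tau=\rho^4$ induces $\delta^4=\delta$ and has order $3$. By (2), no nonzero holomorphic differential on $Y$ is $\tau$-invariant. So $Y/\tau\cong\mathbb P^1$.

Let $\pi:Y\to\mathbb P^1$ be the quotient map, and decompose into eigensheaves:
$$\pi_*\mathcal O_Y=\mathcal O\oplus L_1\oplus L_2.$$
Here $\tau^*$ acts by $\zeta^j$ on the line bundle $L_j\cong\mathcal O(-d_j)$, and $d_j\ge1$ because $Y$ is connected. Multiplication of functions gives nonzero maps $L_1^{\otimes2}\to L_2$ and $L_2^{\otimes2}\to L_1$. Hence
$$d_2\le2d_1,\qquad d_1\le2d_2.$$
The two eigenspaces of $\tau^*$ on $H^1(Y,\mathcal O_Y)$ have dimensions $h^1(L_j)=d_j-1$. Serre duality and (2) give $\{d_1,d_2\}=\{2k+2,\,4k+5\}$. But $4k+5>2(2k+2)$, a contradiction.

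### Part (5)

The curve $C$, the point $\infty$ and the maps $\iota,\delta$ are defined over $K$. Hence so are $P$ and $\delta|_P$.

The class $q_\alpha=[Q_\alpha-\infty]\in J$ is fixed by $\delta$, and therefore killed by $3$. Also $\iota q_\alpha=q_{-\alpha}$. Thus
$$\Phi(\varphi)=\sum_{\alpha\in\mathfrak R}\varphi(\alpha)q_\alpha=(1-\iota)\sum_{i=1}^m\varphi(\beta_i)q_{\beta_i}$$
defines a canonical Galois-equivariant homomorphism $\Phi:V_f^-\to P^\delta$. By $(*)$, both groups have order $3^m$, so it suffices to prove injectivity.

Suppose $\Phi(\varphi)=0$, and represent the values of $\varphi$ by $0,\pm1$. Then $\sum\varphi(\alpha)Q_\alpha$ has degree zero and is the divisor of a function $g$. This divisor is $\delta$-invariant, so $\delta^*g=\zeta^jg$ for some $j$. Hence $g=y^jh(x)$ with $h\in\mathbb C(x)$.

At each $Q_\alpha$, the function $y$ has order $1$ and the order of $h(x)$ is divisible by $3$. So $\varphi(\alpha)\equiv j\pmod3$ for all $\alpha$. Since $\varphi(0)=0$, we get $\varphi=0$.

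### Part (6)

We apply the Proposition to $P$. Its type $(2k+1,4k+4)$ satisfies (a), since $\gcd(2k+1,4k+4)=\gcd(2k+1,2)=1$ and $m$ is odd.

Let $e_i\in V_f^-$ take the values $\pm1$ at $\pm\beta_i$ and vanish elsewhere. By (5), $G$ is the group $W(D_m)$ acting on the basis $e_1,\dots,e_m$ by signed permutation matrices. Since $m-1$ is even, $G$ contains the involution $t_i$ that fixes $e_i$ and negates the other basis vectors. It also contains the transpositions $s_{ij}$. These involutions generate all the matrix units:
$$E_{ii}=\tfrac12(1+t_i),\qquad E_{ji}=s_{ij}E_{ii}.$$
So (b) holds, and $\operatorname{End}(P)=\mathbb Z[\delta]$. This ring is a domain, so $P$ is absolutely simple.

### Part (7)

Since $P$ is simple, it suffices to show that $P$ is not a Jacobian. By (4), it is enough to prove that $\Xi$ is its only principal polarization.

Let $\Xi'$ be a principal polarization. Viewing polarizations as maps to the dual variety, put $u=\Xi^{-1}\circ\Xi'\in\operatorname{Aut}(P)$. The corresponding positive definite Hermitian forms on $\operatorname{Lie}P$ satisfy $H'(z,w)=H(uz,w)$. So every eigenvalue of $u$ is a positive real number. By (6), $u$ is a unit of $\mathbb Z[\delta]$, so $u^6=1$. Therefore $u=1$ and $\Xi'=\Xi$. ∎

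## 4. Smaller Galois groups

In [Z1, Theorem 3.5], Zarhin also proves (6) under a weaker hypothesis. There $\operatorname{Gal}(f/K)$ need only contain the even sign changes and a doubly transitive group $\mathcal G\subset S_m$, provided that $\mathcal G$ has no proper normal subgroup of index dividing $m$. Our proof gives this result without the condition on normal subgroups.

**Corollary.** *If $\operatorname{Gal}(f/K)$ contains all even sign changes and a doubly transitive group $\mathcal G$ of permutations of $\beta_1,\dots,\beta_m$, then (6) and (7) hold.*

*Proof.* For $i\ne j$, choose an element of $\mathcal G$ that exchanges $\beta_i$ and $\beta_j$. A suitable odd power of it has $2$-power order and still exchanges them. Use this power in place of $s_{ij}$ in the proof of (6). The proof of (7) is unchanged. ∎
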